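\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CL}{\mathbf{CL12}}
\newcommand{\CLA}{\mathbf{CLA4}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ada}{\mbox{\large$\sqcap$}}
\newcommand{\ade}{\mbox{\large$\sqcup$}}
\newcommand{\yields}{\mathrel{\circ\!\!-}}
\newcommand{\elz}[1]{\lVert #1\rVert}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\LL}{\mathbb{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the soundness and completeness\\
of polynomial time clarithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clarithmetic $\CLA$ is an extension of Peano arithmetic whose sentences
denote games. Japaridze proved that its theorems denote exactly the
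arithmetical games that can be won in polynomial time, and that a winning
machine and a bound on its running time can be extracted efficiently from a
proof. We give a short, self-contained proof of this theorem. Soundness comes
from one recursive algorithm, with a time bound that depends only on the length
of the proof. Completeness comes from unfolding a strategy into a finite
flowchart, whose correctness never has to be proved inside arithmetic. No
knowledge of computability logic is assumed, and no theorem about it is used.
\end{abstract}

\section{Introduction}

\emph{Computability logic} (CoL) \cite{Jap03} reads a formula as a game between
a machine and its environment, and asks whether the machine can always win.
\emph{Clarithmetics} are number theories built on this reading. The system
$\CLA$ of \cite{cla4} adds two axioms and a rule of binary induction to Peano
arithmetic $\PA$, and has the logic $\CL$ as its basis. The main theorem of
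\cite{cla4} says that $\CLA$ captures interactive polynomial time.

The original proof has many parts. For soundness, it imports the
complexity-preserving soundness of $\CL$ from \cite{lbcs}, repairs machines that
violate size bounds, times a parallel simulation, and passes to machines that
receive each other's codes. For completeness, it develops binary arithmetic in
$\CLA$, encodes the configurations of an interactive machine, shows that $\CLA$
can trace that machine, and reasons in $\PA$ about its plays. Arguments within
$\CLA$ are informal, and become derivations through a thesis that rests on the
completeness of $\CL$.

Our proof is based on three observations.
\begin{enumerate}
\item Timing can be disposed of at the outset, by letting the players take turns.
Both rules of $\CLA$ then have short direct soundness proofs. A move that
violates a size bound needs no repair: it is simply not passed on.
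\item A strategy is a finite flowchart that calls ordinary polynomial time
functions. Flowcharts translate directly into $\CL$-proofs, and one recursion
lemma supplies all the functions.
\item The correctness of a flowchart amounts to finitely many true sentences of
$\PA$. These need not be proved, or even examined. They can be absorbed into the
target sentence without changing its game.
\end{enumerate}
In particular, no play of an interactive machine is arithmetized. Apart from
definitions, we use only textbook facts about classical logic, primitive
recursion in $\PA$, and Turing machines.

The closest earlier work is \cite{cla4} itself, from which we keep several
ideas. Section~\ref{credit} says which ones, and discusses the other sources.

\section{Games and machines}\label{games}

This section and the next recall the definitions of \cite{cla4}, specialized to
arithmetic.

\textbf{Terms} are built from variables and constants (binary numerals) by $'$,
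$+$ and $\times$. The length of the numeral $a$ is $|a|$, with $|0|=0$. The
\textbf{literals} are $\top$, $\bot$, $s=t$ and $s\neq t$. \textbf{Formulas} are
built from literals by $\wedge,\vee,\forall,\exists$ and the \textbf{choice
operators}: the connectives $\sqcap,\sqcup$ and the quantifiers $\ada,\ade$.
Negation is defined by De Morgan's laws, and $E\to F$ means $\neg E\vee F$. No
variable is both free and bound in the same expression. We write $\forall E$ and
$\ada E$ for the closures of $E$. A formula without choice operators is
\textbf{elementary}, and ``true'' means true in the standard model.

A \textbf{node} is an occurrence of a subformula whose main operator is a choice
operator. Nodes with $\sqcup$ or $\ade$ belong to \textbf{Machine}, and nodes
with $\sqcap$ or $\ada$ to \textbf{Environment}. A \textbf{surface} node is one
enclosed in no other node. To \textbf{resolve} a node is to replace
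$H_0\sqcap H_1$ or $H_0\sqcup H_1$ by some $H_i$, or $\ada xH(x)$ or $\ade xH(x)$
by some $H(t)$. The \textbf{elementarization} $\elz{E}$ results from replacing
Machine's surface nodes by $\bot$ and Environment's by $\top$.

A sentence $X$ denotes the following game. At any time, either player may resolve
one of its surface nodes, using a constant in the case of a quantifier. Play
continues with the resulting sentence. The move is written as the path to the
node through the $\wedge$'s and $\vee$'s, followed by the choice. All other
strings are illegal moves, and the first player to move illegally loses. If
nobody does, Machine wins iff the final sentence has a true elementarization.
Games of this kind are the \textbf{arithmetical problems}.

The order of the moves does not affect the sentence reached. So we regard a legal
move as a pair (node of $X$, choice), and a \textbf{position} as the set of moves
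made so far. A position is \textbf{won} if it leads to a sentence with a true
elementarization. A move is legal exactly when its node is unresolved and all
enclosing nodes have been resolved, the connectives in its favor. This gives:

\begin{fact}\label{basic}
Let $p\subseteq q$ be positions.
\begin{enumerate}
\item[(a)] If all moves of $q\setminus p$ are by one player, then every move of
the other player that is legal in $p$ is legal in $q$.
\item[(b)] Every outermost move of $q\setminus p$ is legal in $p$.
\end{enumerate}
\end{fact}

A \textbf{hard-play machine} (HPM) is a deterministic Turing machine that can make
moves. A read-only run tape lists the moves of both players so far, and
Environment may add finitely many moves on any clock cycle. An HPM is a
\textbf{solution} of $X$ if it wins whatever Environment does. The
\textbf{background} of a cycle is the greatest length of an earlier move of
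Environment, or $0$ if there is none. The machine \textbf{runs in time} $h$ if
the following holds whenever it moves on a cycle with background $\ell$: both the
length of the move and the time since the last earlier move of either player (or
since the start) are at most $h(\ell)$.

An \textbf{explicit polynomial} is a list of definitions of unary functions, each
by a term in $0,{}',+,\times$ and the functions defined before it. It stands for
the last function on the list.

\section{Theory $\CLA$ recalled}

A \textbf{sequent} is an expression $G_1,\dots,G_r\yields F$. It is
\textbf{stable} if $\elz{G_1}\wedge\dots\wedge\elz{G_r}\to\elz{F}$ is classically
valid. A \textbf{$\CL$-proof} is a sequence of sequents, each following from
earlier ones by one of these rules.
\begin{description}
\item[Choose.] The premise results from the conclusion by resolving one of
Machine's surface nodes in $F$, or one of Environment's surface nodes in some
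$G_j$. A quantifier is resolved by a constant, or by a variable not bound in the
premise.
\item[Replicate.] The premise results from the conclusion by appending a copy of
some $G_j$ to the antecedent.
\item[Wait.] The conclusion is stable. The premises include the results of
resolving each of Environment's surface nodes in $F$ and each of Machine's surface
nodes in each $G_j$. A connective is resolved in both ways, and a quantifier by
some variable not occurring in the conclusion.
\end{description}

Sentences of $\CLA$ contain no constant but $0$. We write $2x$ for $0''\times x$
and $2x+1$ for $(0''\times x)'$. A \textbf{sizebound} for $y$ is the standard
$\PA$-formula for $|y|\le\tau(|z_1|,\dots,|z_r|)$, where $\tau$ is a term, which
can be read off the formula, and the $z_j$ differ from $y$. A formula $F$ is
\textbf{polynomially bounded} if each of its quantifier nodes has the form
$\ada y(B\to H)$ or $\ade y(B\wedge H)$, where $B$ is a sizebound for $y$ with no
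free variable that is bound in $F$ by $\forall$ or $\exists$.\footnote{The last
condition is tacit in \cite{cla4}. Its author states it as the intended
definition in \cite[Section~1.1]{cla5}.}

The axioms of $\CLA$ are the Peano axioms, with induction for elementary formulas,
together with $\ada x\ade y(y=x')$ and $\ada x\ade y(y=2x)$. There are two rules.
\begin{description}
\item[Logical Consequence (LC).] From sentences $Y_1,\dots,Y_r$ infer the sentence
$X$, if $\CL$ proves $Y_1,\dots,Y_r\yields X$.
\item[Induction.] From $\ada F(0)$, $\ada(F(x)\to F(2x))$ and
$\ada(F(x)\to F(2x+1))$ infer $\ada F(x)$, if $F(x)$ is polynomially bounded.
\end{description}
An \textbf{extended proof} has a $\CL$-proof attached to each use of LC. Every
theorem of $\PA$ is a theorem of $\CLA$: it follows from finitely many Peano axioms
by LC, justified by a single Wait.

\begin{theorem}[{Japaridze \cite[Theorem 11.5]{cla4}}]\label{main}
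An arithmetical problem has a polynomial time solution iff some theorem of $\CLA$
denotes it.

Moreover, a polynomial time procedure turns any extended proof of any sentence $X$
into a solution of $X$ and an explicit polynomial bounding its running time.
\end{theorem}

The ``if'' part and the second claim are proved in Section~\ref{sound}, and the
``only if'' part in Section~\ref{complete}.

\section{Playing in turns}

\begin{definition}
A \textbf{strategy} for $X$ is a deterministic algorithm $S$ that plays $X$ in
turns. In a turn it makes zero or more legal moves, and it must end the turn in a
won position. Environment may then make one legal move, which starts the next turn.

A list $\alpha$ of Environment's moves is \textbf{admissible} if it can arise in
this way, and $S(\alpha)$ is the position at the end of the ensuing turn. We say
that $S$ has \textbf{exponent} $e$ if, for all $n\ge2$, running $S$ from the start
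on an admissible list with constants of length at most $n$ takes at most $n^e$
steps. A strategy that has an exponent is \textbf{polynomial}.
\end{definition}

\begin{lemma}\label{turns}
$X$ has a polynomial time solution iff it has a polynomial strategy.
\end{lemma}

\begin{proof}
Let $d$ be the number of nodes of $X$. A legal play has at most $d$ moves.

Suppose $\mathcal M$ solves $X$ in time $h$, a nondecreasing polynomial. Simulate
$\mathcal M$ and copy its moves. End the turn when $h(\ell)+1$ cycles have passed
without a move, where $\ell$ is the current background. Then give $\mathcal M$
Environment's next move, and continue. If Environment stayed silent at the end of
a turn, $\mathcal M$ would never move again, since any move would be late. As
$\mathcal M$ wins that play, its moves were legal and the position is won. In all,
at most $(d+1)(h(\ell)+2)$ cycles are simulated.

Conversely, given $S$, let an HPM run $S$ and make its moves. After each turn it
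waits for the first unread move of Environment and gives it to $S$. If that move is
illegal in the position of $S$, it stops for good. Suppose the play has been legal
so far. The real position is the position of $S$ plus the unread moves of
Environment, so the moves of $S$ are legal in it by Fact~\ref{basic}(a). A legal
move of Environment is still legal when $S$ gets it, again by Fact~\ref{basic}(a),
since only moves of Machine have been added to the position in which it was made.
So either Environment is the first to move illegally, or all its moves are read and
the play ends in a won position $S(\alpha)$.

In every play, legal or not, the HPM reads at most $d+1$ moves of Environment and
runs $S$ on an admissible list. Its total work up to any cycle, waiting excluded,
is therefore bounded by a fixed polynomial in the length of $X$, the background and
the running time of $S$. Only a move of Environment ends a wait, so waiting is not
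charged to the next move.
\end{proof}

\section{Programming in $\CLA$}

\subsection{Flowcharts}

Fresh variables are taken from a stock that is never quantified; they are renamed
when a closure is formed. Provability in $\CL$ does not depend on which fresh
variables are used. A \textbf{$\bot$-development} of $E$ results from resolving
one of Environment's surface nodes, by a fresh variable if it is a quantifier. A
\textbf{$\top$-development} results from resolving one of Machine's surface nodes,
by $0$ or a previously introduced variable if it is a quantifier.

A \textbf{question} is a formula built from elementary formulas by the operations
$Q_0\sqcup Q_1$, $\ade yQ$ and $A\wedge Q$, with $A$ elementary. Its
\textbf{answers} are the elementary formulas obtained by resolving nodes until none
remains, using distinct fresh variables. A nonelementary question has exactly one
surface node, and its elementarization is logically false.

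\begin{definition}
A \textbf{flowchart} for a sentence $X$ is a finite tree labeled by pairs
$(\Gamma;E)$, where $\Gamma$ is a list of elementary formulas. The root is
$(\emptyset;X)$, and each vertex $(\Gamma;E)$ is of one of three types.
\begin{description}
\item[Ask.] Its children are the pairs $(\Gamma,A;E)$, where $A$ ranges over the
answers to $Q(\vec t\,)$. Here $Q$ is a question, $\ada\vec x\,Q(\vec x)$ is a
theorem of $\CLA$ with $\vec x$ nonempty, and each $t_j$ is $0$ or a previously
introduced variable.
\item[Move.] Its only child is $(\Gamma;E')$, for some $\top$-development $E'$ of
$E$.
\item[Rest.] Its children are the pairs $(\Gamma;E')$, where $E'$ ranges over the
$\bot$-developments of $E$, if any. The \textbf{obligation} of this vertex is the
sentence $\forall(\bigwedge\Gamma\to\elz{E})$.
\end{description}
\end{definition}

\begin{lemma}\label{flow}
If $X$ has a flowchart, then $X$ follows by LC from its obligations and the
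theorems it asks. In particular, $\CLA\vdash X$ if $\PA$ proves the obligations.
\end{lemma}

\begin{proof}
We need two properties of $\CL$.

(1) \emph{If $\Theta\yields E$ is provable, so is $\Theta\yields E'$ for every
$\bot$-development $E'$ of $E$.} Use induction on the proof. If the last rule is
Wait, then $\Theta\yields E'$ is one of its premises, up to the name of a fresh
variable. Any other rule leaves the node in question untouched. So we apply the
induction hypothesis to its premise, and then the same rule.

(2) \emph{Let $\Theta$ have no surface nodes of Machine, and let $Q$ be a question.
If $\Theta,A\yields E$ is provable for every answer $A$ to $Q$, so is
$\Theta,Q\yields E$.} Use induction on the total number of nodes in $Q$ and $E$. An
elementary $Q$ is its own answer. Otherwise the sequent is stable, and we apply
Wait. One kind of premise is $\Theta,Q'\yields E$, where $Q'$ results from
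resolving the surface node of $Q$. The induction hypothesis applies, as the answers
to $Q'$ are answers to $Q$. The other kind is $\Theta,Q\yields E'$, with $E'$ a
$\bot$-development of $E$. Here the induction hypothesis applies by (1).

Now let $\Delta$ list the obligations and the theorems asked. We show, from the
leaves to the root, that $\Delta,\Gamma\yields E$ is provable for each vertex
$(\Gamma;E)$. Note that $\Delta,\Gamma$ has no surface nodes of Machine. At a Move
vertex, use Choose. At a Rest vertex, use Wait; the sequent is stable because the
obligation is in $\Delta$. At an Ask vertex, (2) gives
$\Delta,\Gamma,Q(\vec t\,)\yields E$. Choose turns $Q(\vec t\,)$ into
$\ada\vec x\,Q(\vec x)$, and Replicate merges this with its copy in $\Delta$.
\end{proof}

Below we describe flowcharts in words. We omit the initial Rest vertices that
remove a prefix of $\ada$'s, whose obligations are trivial, and the Rest vertices
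at the leaves.

\begin{fact}\label{zero}
$\CLA\vdash\ada x(x=0\sqcup x\neq0)$.
\end{fact}

\begin{proof}
Apply Induction to $x=0\sqcup x\ne0$. For the basis, move left. For the step to
$2x+i$, rest until Environment chooses in the antecedent. Move left if $i=0$ and it
chose $x=0$, and move right otherwise. $\PA$ proves the obligations.
\end{proof}

\subsection{Polynomial time functions}

As usual \cite{HP}, we use symbols for primitive recursive functions in $\PA$.
Formulas containing them abbreviate ordinary formulas, and $\PA$ proves their
defining equations. A function $f$ of positive arity is \textbf{available} if, for
some primitive recursive definition of it,
\[\CLA\vdash\ada\vec x\,\ade y\,(y=f(\vec x)).\]
A tuple of functions is available if each component is. Dummy arguments are added
where needed.

The functions $x'$ and $2x$ are available by the axioms. Zero and the projections
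are available by a single Move. Compositions of available functions are available:
ask for the inner values, ask for the outer value, and move. By asking
Fact~\ref{zero}, we also get the function $\cond(t,a,b)$, equal to $a$ if $t=0$ and
to $b$ otherwise.

\begin{lemma}\label{rec}
Let $\vec g,\vec h_0,\vec h_1$ be available, let $\vec f=f_1,\dots,f_r$ be
primitive recursive, and let $\tau$ be a term. If $\PA$ proves
\[\vec f(0,\vec x)=\vec g(\vec x),\qquad
\vec f(2t+i,\vec x)=\vec h_i\bigl(t,\vec x,\vec f(t,\vec x)\bigr),\qquad
|f_j(t,\vec x)|\le\tau(|t|,|\vec x|)\]
for $i=0,1$ and all $j$, then $\vec f$ is available.
\end{lemma}

\begin{proof}
Apply Induction on $t$ to the polynomially bounded question
\[F(t):=\ \ade y_1\Bigl(|y_1|\le\tau(|t|,|\vec x|)\wedge\dots\wedge
\ade y_r\bigl(|y_r|\le\tau(|t|,|\vec x|)\wedge\vec y=\vec f(t,\vec x)\bigr)\cdots\Bigr).\]
For the basis, ask for $\vec g(\vec x)$ and move with these values. For the step to
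$2t+i$, rest until Environment has chosen all of $\vec y$ in the antecedent. Until
then the elementarization has a disjunct $\top$. Next ask for
$\vec h_i(t,\vec x,\vec y)$ and move with these values. In both flowcharts the last
obligation follows in $\PA$ from the hypotheses. So $\CLA\vdash\ada F(t)$. To
obtain $f_j$, ask this theorem and move with $y_j$.
\end{proof}

\begin{lemma}\label{fp}
Every polynomial time function of positive arity is available.
\end{lemma}

\begin{proof}
Lemma~\ref{rec} gives $\lfloor t/2\rfloor$ and the parity of $t$, whose values at
$2t+i$ are $t$ and $i$. It also gives \emph{iteration}. Let
$\vec s:\mathbb N^r\to\mathbb N^r$ be available, and let $\PA$ prove a polynomial
bound on the lengths of the components of the iterate $\vec s^{\,|t|}(\vec x)$. Then
this iterate is available: take $\vec g(\vec x)=\vec x$,
$\vec h_1=\vec s(\vec y)$ and, componentwise,
$\vec h_0=\cond(t,\vec y,\vec s(\vec y))$.

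Iterating $y\mapsto2y$ gives $y\cdot2^{|t|}$. Iterating
$(x,y)\mapsto(x,y\cdot2^{|x|})$ gives $y\cdot2^{|x||t|}$. With the first function we
get from $\vec x$ a number of length $2+\sum|x_j|$. With the second we can at least
square a length. So for every polynomial $p$ some available $T$ satisfies
$|T(\vec x)|\ge p(|\vec x|)$.

Now let $f$ be computable in polynomial time. Consider programs with finitely many
registers, the instructions $u:=2u$, $u:=2u+1$, $u:=\lfloor u/2\rfloor$, and jumps
that test a register for zero or for parity. The registers are stacks of bits, so
such programs simulate Turing machines. Each tape symbol is a block of bits, the
blank being all zeros, and two registers hold the two halves of the tape. Input and
output are transferred bit by bit. Thus some program computes $f(\vec x)$ within
$p(|\vec x|)$ steps, for a polynomial $p$.

Let $\vec s$ update the instruction counter and the registers by one step, leaving
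them unchanged once the program has halted. It is a finite decision tree that tests
low-order bits and equality to $0$, with constants, $u$, $2u$, $2u+1$ or
$\lfloor u/2\rfloor$ at the leaves. So it is a composition of available functions.
$\PA$ proves that one step increases each length by at most a constant $C$, and
hence that $|t|$ steps increase it by at most $C|t|$. So iteration applies. Finally,
$f(\vec x)$ is a component of the result of iterating $\vec s$ for $|T(\vec x)|$
steps from the initial values.
\end{proof}

\section{The soundness of $\CLA$}\label{sound}

Fix an extended proof $P$ with $N\ge2$ symbols. We describe one recursive algorithm
which, given $P$ and a line $X$ of $P$, acts as a strategy for $X$. If $P$ does not
name the rules and premises used, they are found by pattern matching. A sequent that
follows by neither Choose nor Replicate must follow by Wait, so stability is never
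tested.

For a Peano axiom, the strategy ends its turn at once. For the other two axioms, it
ends its first turn, receives $a$, and answers $a+1$ or $2a$.

\subsection{Logical Consequence}

We walk backwards through the attached $\CL$-proof, starting at
$Y_1,\dots,Y_r\yields X$. We keep an assignment of constants to variables, initially
$0$ everywhere, and read all formulas under it. At the current sequent we maintain
the following.
\begin{itemize}
\item The succedent is the sentence reached in the real play.
\item Each antecedent formula $G$ has a record $(S,\alpha,q)$. Here $S$ is the
strategy for some $Y_j$, $\alpha$ is an admissible list, and $q$ is a position of
$Y_j$ that leads to $G$, with $\alpha\subseteq q\subseteq S(\alpha)$.
\end{itemize}
Initially $\alpha$ and $q$ are empty. Note that $S(\alpha)\setminus q$ contains only
moves of Machine. The next step depends on the rule that gave the current sequent.

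\emph{Choose.} If the node is in the succedent, make the corresponding real move. If
it is in an antecedent formula, add the corresponding move to its $\alpha$ and $q$.
The list stays admissible by Fact~\ref{basic}(a). Pass to the premise.

\emph{Replicate.} Copy the record and pass to the premise.

\emph{Wait.} If some record has $q\ne S(\alpha)$, add to $q$ an outermost move of
$S(\alpha)\setminus q$, which is legal by Fact~\ref{basic}(b). Otherwise every $q$ is
won, so by stability the real position is won; end the turn and receive Environment's
next move. In either case the rule has a premise for the new move. Pass to it, and if
it has a new variable, assign the chosen constant to that variable.

Each step leads to an earlier sequent, so the whole walk has at most $N$ steps. Thus
we have a strategy for $X$.

\subsection{Induction}

Let $X$ be $\ada F(x)$. End every turn at once until Environment has chosen values
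for the free variables of $F$. Let the value of $x$ have bits $b_1\dots b_k$, taking
$k=0$ if $x$ is not free in $F$. For $0\le i\le k$, let $F_i$ be $F$ with the number
$b_1\dots b_i$ for $x$ (so $0$ when $i=0$) and the chosen values for the other
variables. Starting their lists with these values, the strategies for the premises
give strategies
\[S_0\ \text{ for }F_0,\qquad S_i\ \text{ for }F_{i-1}\to F_i\quad(1\le i\le k).\]
We have to play $F_k$.

Call a move at a quantifier node of $F_i$ \textbf{oversized} if it makes the
sizebound of that node false. As $F$ is polynomially bounded, this depends only on
the move and the moves at enclosing nodes. The \textbf{core} of a position results
from deleting all oversized moves and all moves at nodes they enclose.

\emph{A position is won iff its core is won.} Indeed, an oversized move at
$\ade y(B\wedge H)$ leaves a formula whose elementarization is false, whatever
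happens later in $H$. That is also the value of the unresolved node. The case of
$\ada y(B\to H)$ is dual.

Each $F_i$ is played on two boards. On the board $p_i$, Machine's moves are made by
$S_i$. On the board $q_i$, Environment's moves are made by $S_{i+1}$, playing in its
antecedent, or by the real Environment if $i=k$. All other moves on either board will
be copies from the other one. Our turn is the following loop.
\begin{quote}
While some $p_i$ and $q_i$ have different cores, take an outermost move that lies in
just one of the two cores, and copy it to the other board. On $q_k$ this means making
a real move. On any other board it means extending the list of the strategy concerned
and recomputing its position.
\end{quote}
The copy is legal. Say the move $\mu$ is in the core of $p_i$; the other case is
symmetric. As $\mu$ is outermost, the moves at its enclosing nodes lie in both cores.
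So $\mu\notin q_i$, or else it would be in the core of $q_i$. Hence $\mu$ is not a
copy, and is a move of Machine. All of Machine's moves on $q_i$ come from $p_i$, so
the node of $\mu$ is still unresolved in $q_i$, as required.

There are $2(k+1)$ boards, each holding at most $N$ moves, so the loop ends. At that
point $p_i$ is won iff $q_i$ is won, for every $i$. Since the strategies end their
turns in won positions, $p_0$ is won, and $p_i$ is won whenever $q_{i-1}$ is.
Therefore the real position $q_k$ is won, and we may end the turn.

\subsection{The time bound}

Suppose the strategies for the earlier lines have exponent $e\ge N$, and
Environment's constants have length at most $n\ge2$. We claim that the lists we give
to those strategies contain only constants of length at most $n^{e^{N+1}}$.

For LC, the constants in $P$, those of Environment, and those in the initial
positions $S(\emptyset)$ have length at most $n^e$. Each of the at most $N$ steps
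raises a bound $m$ on the lengths to at most $m^e$.

For Induction, the lists contain only values of free variables, of length at most
$n$, and moves from cores. A term with at most $N$ symbols has value at most $m^N$ on
arguments bounded by $m\ge2$, and nodes are nested at most $N$ deep. So constants in
cores have length at most $n^{N^N}$. This proves the claim.

Each evaluation of an earlier strategy thus takes at most $n^{e^{N+2}}$ steps. There
are $O(Nn)$ evaluations, and the bookkeeping is polynomial in the size of the data.
Hence the strategy for the current line has exponent $e^{cN}$, for an absolute
constant $c$. This covers the axioms too. Starting from $e=N$, we see that every line
has exponent $N^{(cN)^N}$.

The extracted HPM writes $P$ on its work tape and then runs our fixed algorithm on
the last line, as in Lemma~\ref{turns}. It can be constructed from $P$ in polynomial
time. It runs in time $(\ell+2)^{2^{2^m}}$, where $m=c'N^2$ for an absolute constant
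$c'$. This bound is the explicit polynomial
\[f_0(y)=y\times y,\qquad f_{j+1}(y)=f_j(f_j(y))\quad(0\le j<m),\qquad
f(y)=f_m(y''),\]
which can also be written in time polynomial in $N$. The soundness and extraction
claims of Theorem~\ref{main} are proved.

\section{The extensional completeness of $\CLA$}\label{complete}

Let $X$ be a sentence of $\CLA$ with a polynomial time solution. By
Lemma~\ref{turns} it has a polynomial strategy $S$.

\subsection{The idea}

Suppose $X$ is $\ada x(Y(x)\sqcup Z(x))$ with $Y,Z$ elementary. Then $S$ amounts to a
polynomial time function $f$. A flowchart for $X$ asks for $f(x)$, tests it for zero,
and moves accordingly. Its obligations say that $Y(x)$ holds when $f(x)=0$ and that
$Z(x)$ holds otherwise. They are true, though perhaps unprovable. If $\LL$ says that
one of them fails, then the same flowchart proves
$\ada x((Y(x)\vee\LL)\sqcup(Z(x)\vee\LL))$, which denotes the same game. The general
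case only needs a larger flowchart.

\subsection{Unfolding the strategy}

\begin{lemma}\label{unfold}
$X$ has a flowchart in which every obligation is true and every list $\Gamma$ is
satisfiable in the standard model.
\end{lemma}

\begin{proof}
We build the flowchart from the root. At a vertex $(\Gamma;E)$, let $\vec y$ be the
variables introduced so far. We maintain that $\Gamma$ is satisfiable, and that every
$\vec a$ satisfying it turns the moves on the path from the root into an initial part
of a play of $S$, with Machine to act next.

For such $\vec a$, the next action of $S$ is either a move or the end of its turn.
The \emph{kind} of the action is what remains when the constant chosen for a
quantifier is forgotten. There are finitely many kinds. Both the kind and the constant
are computed from $\vec a$ by running $S$. With a polynomial clock and default values,
these are total polynomial time functions, so Lemma~\ref{fp} applies to them. (If
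$\vec y$ is empty, use the dummy argument $0$.) Consider the kinds that occur as
$\vec a$ ranges over the tuples satisfying $\Gamma$.
\begin{itemize}
\item \emph{Several kinds occur.} Fix one of them, and let the polynomial time
function $f$ vanish exactly when that kind is computed. Ask for $z=f(\vec y)$, and
then ask $z=0\sqcup z\ne0$. Both resulting lists are satisfiable, and fewer kinds
occur under each.
\item \emph{One kind occurs, and it is a move.} If the move needs a constant, ask for
it. Then make the Move.
\item \emph{One kind occurs, and it is the end of the turn.} Rest. The obligation is
true because $S$ ends its turns in won positions. Each child describes a legal move of
Environment, whatever value its fresh variable takes, and this move starts a new turn.
\end{itemize}
The invariant is preserved in all cases. The first case reduces the number of kinds,
and the other two reduce the number of nodes of $E$. So the tree is finite.
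\end{proof}

\subsection{Absorbing the obligations}

Let $\LL$ be the negation of the conjunction of the obligations of this flowchart. It
is a false elementary sentence. Let $\overline E$ result from $E$ by replacing every
literal $\lambda$ by $\lambda\vee\LL$. This changes neither the legal moves nor the won
positions, so $\overline X$ denotes the same game as $X$.

Overlining commutes with developments. So replacing each label $(\Gamma;E)$ by
$(\Gamma;\overline E)$ gives a flowchart for $\overline X$. We claim that each of its
obligations $\forall(\bigwedge\Gamma\to\elz{\overline E})$ is logically valid. Consider
any structure.

If $\LL$ fails in it, then the old obligation holds and $\elz{\overline E}$ is
equivalent to $\elz{E}$. So the new obligation holds.

If $\LL$ holds in it, then $\elz{\overline E}$ has the truth value that $\elz E$ takes
when all literals coming from $E$ are made true. This value depends on neither the
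structure nor the assignment. Now $\elz E$ is true in the standard model under some
assignment, because $\Gamma$ is satisfiable and the old obligation is true. Since
$\elz E$ is monotone in its literals, the value in question is ``true''. So the new
obligation holds again.

Valid sentences are provable in $\PA$, and Lemma~\ref{flow} gives
$\CLA\vdash\overline X$. This completes the proof of Theorem~\ref{main}.\qed

\section{Debts to earlier work}\label{credit}

Theorem~\ref{main} is Japaridze's, and so are several ingredients of this proof. From
\cite{cla4} we take the chain of copycat plays for Induction, the observation that an
oversized move forfeits its subgame, and the device of adding a false disjunct $\LL$ to
every literal. Our monotonicity argument does the work of the distinction made there
between critical and noncritical formulas. Playing by walking backwards through a
$\CL$-proof is the method of \cite{lbcs}. Our strategies are a timed variant of the
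easy-play machines of \cite{Jap03}.

Lemmas~\ref{rec} and~\ref{fp} follow Cobham's characterization of polynomial time by
bounded recursion on notation \cite{Cobham}, which also underlies Buss's bounded
arithmetic \cite{Buss}. The obligations of a flowchart are verification conditions in
the sense of Floyd \cite{Floyd}.

The main departure from \cite{cla4} is the choice of $\LL$. There it says that a
particular HPM fails to win in time, so the theory must be able to follow that machine
and reason about it. Here it denies the obligations of a finite flowchart, and pure
logic does the rest. In the soundness proof, ignoring oversized moves and using one
recursive algorithm remove the need to transform machines. The later papers
\cite{cla5,cla11a,cla11b} develop the methods of \cite{cla4} for other complexity
classes; see \cite{baby} for a recent survey. We know of no earlier simplification of
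the proof for $\CLA$.

Lemmas~\ref{flow} and~\ref{unfold} also recover the result of \cite[Section~16]{cla4}
that $X$ itself becomes provable once suitable true sentences of $\PA$ are added as
axioms. We have not reproved the further result of that section on solutions whose
correctness is provable in $\PA$, which is not part of Theorem~\ref{main}. Our time
bound meets the requirements of the theorem, but for a particular proof it can be much
larger than the bound extracted in \cite{cla4}.

\end{document}
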